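\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\D}{\mathcal{D}^{\sigma}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\en}{\mathbf{e}_n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{\textbf{On the sharp constants in fractional and higher order Hardy--Sobolev inequalities with a boundary singularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sharp constant in the Hardy--Sobolev inequality for $(-\Delta)^\sigma$, for any $\sigma\in(0,n/2)$, is achieved when the singularity is a boundary point of negative mean curvature. We also prove a local converse, and find exactly how large a Hardy potential the result allows.
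\end{abstract}

\section{Introduction}

Let $n\ge2$, $0<\sigma<n/2$, $0\le\alpha<2\sigma$ and $q=\frac{2(n-\alpha)}{n-2\sigma}$. For an open set $\Omega\subset\R^n$, let $\D(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $\dot H^\sigma(\R^n)$, with the norm $\|u\|=\|(-\Delta)^{\sigma/2}u\|_{L^2(\R^n)}$. Thus $\|u\|^2$ is the form of the restricted fractional Laplacian if $\sigma<1$, and of the polyharmonic operator with Dirichlet conditions if $\sigma$ is an integer. Put
\[
A[u]=\int_{\R^n}\frac{u^2}{|x|^{2\sigma}}\ud x,\qquad N[u]=\left(\int_{\R^n}\frac{|u|^q}{|x|^\alpha}\ud x\right)^{1/q}.
\]
We are concerned with the sharp Hardy--Sobolev constant
\[
\mu_\gamma(\Omega):=\inf\left\{\|u\|^2-\gamma A[u]:\ u\in\D(\Omega),\ N[u]=1\right\},
\]
the basic case being $\gamma=0$, when the singular point $0$ lies on $\partial\Omega$. We assume that $\partial\Omega$ is $C^2$ near $0$, so that after a rotation $\Omega$ is given near $0$ by
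\begin{equation}\label{eq:graph}
x_n>\frac12\sum_{i=1}^{n-1}\kappa_ix_i^2+o(|x'|^2),\qquad x=(x',x_n).
\end{equation}
The mean curvature $H(0)=\frac1{n-1}\sum_i\kappa_i$ is positive for a ball. We write $\R^n_+=\{x_n>0\}$, $B_r=\{|x|<r\}$ and $B_r^+=B_r\cap\R^n_+$. The problem is dilation invariant, and each compact subset of $\R^n_+$ lies in all large dilates of $\Omega$. Hence
\begin{equation}\label{eq:upper}
\mu_\gamma(\Omega)\le\mu_\gamma(\R^n_+).
\end{equation}

For $\sigma=1$ and $\alpha>0$, the influence of the boundary on the existence of minimizers is well understood:
\begin{itemize}
\item $\mu_0(\R^n_+)$ is achieved (Egnell \cite{Eg}). For bounded $\Omega$ and $n\ge4$, so is $\mu_0(\Omega)$ if all the $\kappa_i$ are negative (Ghoussoub--Kang \cite{GK}).
\item It is enough that $H(0)<0$ and $n\ge3$ (Ghoussoub--Robert \cite{GR1,GR2}; see also Demyanov--Nazarov \cite{DN}).
\item This remains true for $\gamma<(n-2)^2/4$ (Chern--Lin \cite{CL}), and in fact for $\gamma\le(n^2-1)/4$. For $(n^2-1)/4<\gamma<n^2/4$, a global mass takes the place of the curvature (Ghoussoub--Robert \cite{GR3}). The case $\alpha=0$, $\gamma>0$, $n\ge4$ is covered there as well.
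\end{itemize}

For $\sigma<1$, interior singularities were studied in \cite{GS,GRSZ}. The closest result with a boundary singularity is due to Ustinov \cite{Us}. He obtained minimizers, under a concavity assumption at $0$, for the \emph{spectral} fractional Laplacian, which is a different operator and is realized by a local problem in the cylinder $\Omega\times(0,\infty)$. A related trace inequality was treated by Fall--Minlend--Thiam \cite{FMT}. To our knowledge, whether the Ghoussoub--Robert theorem holds for $(-\Delta)^\sigma$ itself has been open for every $\sigma\ne1$, even when $\gamma=0$. We show that it holds for all $\sigma$.

The analogue of the number $(n^2-1)/4$ comes from the Green function of $(-\Delta)^\sigma$ in $\R^n_+$,
\begin{equation}\label{eq:green}
G(x,y)=c_{n,\sigma}(x_ny_n)^\sigma\int_0^1\frac{\tau^{\sigma-1}\ud\tau}{(|x-y|^2+4\tau x_ny_n)^{n/2}},\qquad c_{n,\sigma}>0.
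\end{equation}
Let $\Sp=\partial B_1\cap\R^n_+$. For $0\le\beta<n/2$, let $1/\Lambda(\beta)$ be the largest eigenvalue of the operator on $L^2(\Sp)$ with kernel $\int_\R e^{\beta t}G(e^{t/2}\omega,e^{-t/2}\omega')\ud t$. We will see that $\Lambda$ decreases strictly from the Hardy constant
\[
\gamma_0:=\inf\{\|u\|^2:\ u\in\D(\R^n_+),\ A[u]=1\}
\]
to zero. Set
\[
\gamma_*:=\Lambda(1/2)\in(0,\gamma_0).
\]
If $\sigma=1$, separation of variables gives $\Lambda(\beta)=n^2/4-\beta^2$, so that $\gamma_*=(n^2-1)/4$. Throughout the paper we assume that
\begin{equation}\label{eq:hyp}
0\le\gamma<\gamma_0,\qquad\text{and that $\gamma>0$ and $n\ge4\sigma$ in the case $\alpha=0$.}
\end{equation}

\begin{thm}\label{thm:exist}
Let $n\ge2$, $0<\sigma<n/2$, and assume \eqref{eq:hyp}. Let $\Omega$ be a bounded open set with $0\in\partial\Omega$ whose boundary is $C^2$ near $0$. If $H(0)<0$ and $\gamma\le\gamma_*$, then
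\[
\mu_\gamma(\Omega)<\mu_\gamma(\R^n_+),
\]
and $\mu_\gamma(\Omega)$ is achieved.
\end{thm}

In particular, for $0<\alpha<2\sigma$ the equation $(-\Delta)^\sigma u=|x|^{-\alpha}|u|^{q-2}u$ in $\Omega$ has a nontrivial solution in $\D(\Omega)$ whenever $H(0)<0$. Theorem \ref{thm:exist} applies to $\Omega\cap B_r$ for every $r>0$. In this local form, both of its conditions are sharp.

\begin{thm}\label{thm:nonexist}
Let $n,\sigma,\Omega$ be as in Theorem \ref{thm:exist}, and assume \eqref{eq:hyp}. If $H(0)>0$, or if $\gamma>\gamma_*$, then for all sufficiently small $r>0$,
\[
\mu_\gamma(\Omega\cap B_r)=\mu_\gamma(\R^n_+),
\]
and $\mu_\gamma(\Omega\cap B_r)$ is not achieved.
\end{thm}

So if $H(0)\ne0$, minimizers exist in $\Omega\cap B_r$ for all $r>0$ if and only if $H(0)<0$ and $\gamma\le\gamma_*$. We do not treat $\gamma<0$, the degenerate case $H(0)=0$ with $\gamma\le\gamma_*$, or global criteria of mass type.

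Our starting point is the method of Frank--Jin--Wang \cite{FJW} for the regional fractional Sobolev constant. Their half-space minimizer is not explicit. They show, by rearranging on horizontal slices, that it is radial in $x'$. They then transplant it by the shear that flattens the boundary, and the symmetry collapses the first order change of the energy to a multiple of the mean curvature. (For $\sigma=1$, symmetry obtained from moving planes plays the same role in \cite{GR1}.) When $\sigma>1$, rearrangement need not decrease $\|u\|$, so we apply the slicing argument to the kernel \eqref{eq:green} instead.

\begin{thm}\label{thm:symmetry}
Assume \eqref{eq:hyp}. Then $\mu_\gamma(\R^n_+)$ is achieved. Up to a change of sign, every minimizer is positive a.e.\ in $\R^n_+$ and depends only on $|x'|$ and $x_n$.
\end{thm}

In \cite{FJW}, the sign of the coefficient of the mean curvature is left open. For our problem we can compute the coefficient. After averaging, the shear differs from a conformal vector field by a field tangent to $\partial\R^n_+$. The tangent field does not contribute, by minimality, and the conformal field acts only on the weights, as in the identities of Pohozaev and Kazdan--Warner. For $\gamma<\gamma_*$ and a half-space minimizer $U$, the coefficient is
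\begin{equation}\label{eq:Gamma}
\Gamma=\int_{\R^n_+}x_n\left(\sigma\gamma\frac{U^2}{|x|^{2\sigma}}+\frac{\alpha\,\mu_\gamma(\R^n_+)}{q}\,\frac{|U|^q}{|x|^\alpha}\right)\ud x>0.
\end{equation}
We use no extension problem, no maximum principle in $\Omega$, and no boundary regularity of $U$.

Section \ref{sec:half} contains the proof of Theorem \ref{thm:symmetry} and the decay estimates in the half-space. Theorems \ref{thm:exist} and \ref{thm:nonexist} are proved in Section \ref{sec:constants}. Two technical estimates are postponed to Appendix \ref{sec:app}.

\section{Symmetry and decay}\label{sec:half}

We write $\E(u,v)$ for the inner product of $\dot H^\sigma(\R^n)$, $\langle f,u\rangle=\int fu$, and
\[
\mu=\mu_\gamma(\R^n_+),\qquad E[u]=\|u\|^2-\gamma A[u],\qquad F[u]=E[u]-\mu N[u]^2,\qquad f(u)=\frac{|u|^{q-2}u}{|x|^{\alpha}}.
\]
The Stein--Weiss inequality \cite{SW} gives $A[u]+N[u]^2\le C\|u\|^2$ on $\dot H^\sigma(\R^n)$. On $\D(\R^n_+)$, $E[u]$ is comparable to $\|u\|^2$ and $F\ge0$. In particular, $\mu>0$. A \emph{dilation} of $u$ is a function $\lambda^{n/2-\sigma}u(\lambda x)$; it is \emph{dyadic} if $\lambda\in2^\Z$. Dilations preserve $\|u\|$, $A$ and $N$.

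A function $f$ on $\R^n_+$, extended by zero, is called a \emph{source} if $|x|^\sigma f\in L^2$ or $|x|^{\alpha/q}f\in L^{q'}$, where $q'=q/(q-1)$. Sources belong to $\dot H^{-\sigma}(\R^n)$. Define $\G f\in\D(\R^n_+)$ by $\E(\G f,v)=\langle f,v\rangle$ for all $v\in\D(\R^n_+)$.

Boggio's formula, proved for all orders in \cite{DG,AJS}, states that the corresponding operator for the unit ball has the kernel
\[
c\,|x-y|^{2\sigma-n}\int_0^{\rho}t^{\sigma-1}(1+t)^{-n/2}\ud t,\qquad\rho=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2},\quad c>0.
\]
Exhaust $\R^n_+$ by the balls of radius $R$ centered at $R\en$, where $\en=(0,\dots,0,1)$. For $f\in C_c^\infty(\R^n_+)$, the solutions in these balls are orthogonal projections of $\G f$ and converge to it, while the kernels increase to \eqref{eq:green}. Thus $\G f=\int G(\cdot,y)f(y)\ud y$. By density and the positivity of $G$, this holds for all sources. Note also that $G(x,y)\le C|x-y|^{2\sigma-n}$.

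The operator $\K u=\G(|x|^{-2\sigma}u)$ has norm $1/\gamma_0$ on $\D(\R^n_+)$. So the solution operator of the form $E$ is
\begin{equation}\label{eq:series}
\G_\gamma=\sum_{m\ge0}(\gamma\K)^m\G,
\end{equation}
and it has a positive kernel. If $v=\G_\gamma f$ and $\||x|^{\alpha/q}f\|_{L^{q'}}=1$, then $E[v]=\langle f,v\rangle\le N[v]\le(E[v]/\mu)^{1/2}$, that is,
\begin{equation}\label{eq:dual}
\langle f,\G_\gamma f\rangle\le1/\mu.
\end{equation}
A minimizer $U$ satisfies $U=\mu\G_\gamma f(U)$, so equality holds in \eqref{eq:dual} for $f=f(U)$. For $u\in\D(\R^n_+)$ with $N[u]=1$, and for any minimizer $U$, we have
\begin{equation}\label{eq:square}
E[u-\mu\G_\gamma f(u)]\le F[u],\qquad F[u]\le E[u-U].
\end{equation}
Both follow by expanding the square: use \eqref{eq:dual} for the first, and $\langle f(U),u\rangle\le1$ for the second. The first is the completion of the square of Dolbeault--Jankowiak \cite{DJ}; see also Carlen \cite{Ca}.

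We measure decay on dyadic annuli. Fix a radial, nonincreasing $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. Then $\chi_j(x)=\eta(2^{-j}x)-\eta(2^{1-j}x)$ is supported in $\Sigma_j=\{2^{j-1}\le|x|\le2^{j+1}\}$, and $\sum_{j\in\Z}\chi_j=1$ away from $0$. Put
\[
e_j(u)=\|\chi_ju\|,\qquad d_j(f)=\|\chi_jf\|_{\dot H^{-\sigma}},\qquad\nu_j(u)=N[1_{\Sigma_j}u],
\]
\[
\|u\|_\beta^2=\sum_j4^{\beta j}e_j(u)^2,\qquad\|f\|_{*,\beta}^2=\sum_j4^{\beta j}d_j(f)^2,\qquad|u|_\beta^2=A[|x|^\beta u].
\]
Lebesgue norms will always carry the symbol $L^p$. Since $\sigma<n/2$, multiplication by a function in $C_c^\infty(\R^n)$ is bounded on $\dot H^{\pm\sigma}(\R^n)$, and the bound does not change when the variable is rescaled. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:dyadic}
The norms $\|u\|_0$ and $\|u\|$ are equivalent on $\dot H^\sigma(\R^n)$. For every source $f$,
\begin{equation}\label{eq:block}
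e_j(\G f)\le C\sum_k2^{-n|j-k|/2}d_k(f).
\end{equation}
\end{lem}

The inequalities of Stein--Weiss and H\"older, and the bounded overlap of the $\Sigma_j$, give
\begin{gather}
|u|_\beta+N[|x|^\beta u]\le C\|u\|_\beta,\qquad\nu_j(u)\le C\sum_{|k-j|\le1}e_k(u),\label{eq:weights}\\
d_j(|x|^{-2\sigma}u)\le CA[1_{\Sigma_j}u]^{1/2},\qquad d_j(|x|^{-\alpha}|v|^{q-2}u)\le C\nu_j(v)^{q-2}e_j(u).\label{eq:sources}
\end{gather}
Since $q'<2$, they also give $\|f\|_{*,0}\le C\||x|^{\alpha/q}f\|_{L^{q'}}$.

For a fixed $u$ with $N[u]=1$ and large $R\in2^\Z$, let $u_R$ be the positive multiple of $\eta(2x/R)u$ with $N[u_R]=1$. It is supported in $B_R$, and by Lemma \ref{lem:dyadic},
\begin{equation}\label{eq:cutoff}
e_j(u_R)\le Ce_j(u),\qquad\|u-u_R\|^2\le C\sum_{2^j\ge R/2}e_j(u)^2.
\end{equation}

\begin{prop}\label{prop:compact}
Every minimizing sequence for $\mu$ has a subsequence that converges in $\D(\R^n_+)$ after dyadic dilations. If $\alpha=0$, then $\mu<S$, where $S$ is the sharp Sobolev constant of $\dot H^\sigma(\R^n)$.
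\end{prop}

\begin{proof}
Let $u_i$ be a minimizing sequence. Suppose that $u_i\rightharpoonup U\ne0$, and let $t=N[U]^q$. The Br\'ezis--Lieb lemma \cite{BL} gives
\[
\mu=E[U]+\lim E[u_i-U]\ge\mu\big(t^{2/q}+(1-t)^{2/q}\big).
\]
As $q>2$, this forces $t=1$ and $E[u_i-U]\to0$. So it suffices to produce a nonzero weak limit.

Let $\alpha>0$. We have
\[
1\le C\sum_jN[\chi_ju_i]^q\le C\|u_i\|^2\sup_jN[\chi_ju_i]^{q-2}.
\]
After dyadic dilations, $N[\chi_0u_i]\ge c>0$. Since $q<\frac{2n}{n-2\sigma}$, the weak limit is nonzero by Rellich's theorem.

Let $\alpha=0$. We first show that $\mu<S$, following Br\'ezis--Nirenberg \cite{BN}. By Lieb \cite{Li}, $S$ is achieved by $W=c(1+|x|^2)^{\sigma-n/2}$, and scaling shows that $e_j(W)\le C2^{-j(n/2-\sigma)}$. The second inequality in \eqref{eq:square} holds for the Sobolev problem on $\R^n$, with the same proof. With \eqref{eq:cutoff} it gives $\|W_R\|^2\le S+CR^{2\sigma-n}$. Testing with $W_R(\cdot-2R\en)$, we get
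\[
\mu\le S+CR^{2\sigma-n}-\gamma(3R)^{-2\sigma}\|W_R\|_{L^2}^2.
\]
The right side is less than $S$ for large $R$, because $n\ge4\sigma$, and $\|W_R\|_{L^2}\to\infty$ if $n=4\sigma$.

A bounded sequence in $\dot H^\sigma$ that does not tend to zero in $L^{2n/(n-2\sigma)}$ has a nonzero weak limit point after translations and dilations \cite{Ge}. So after dyadic dilations, $u_i(\cdot+y_i)\rightharpoonup u\ne0$ for some $y_i$. We are done if $y_i$ has a bounded subsequence. Suppose that $|y_i|\to\infty$. The last coordinates of the $y_i$ are bounded below, and we may assume that they either vanish or tend to $+\infty$. In both cases there are $\phi_i\in\D(\R^n_+)$ with $\phi_i(\cdot+y_i)\to u$ in norm, and then $A[\phi_i]\to0$. With $t=N[u]^q>0$ we obtain the contradiction
\[
\mu=\|u\|^2+\lim E[u_i-\phi_i]\ge St^{2/q}+\mu(1-t)^{2/q}>\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
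Existence follows from Proposition \ref{prop:compact}. Let $U$ be a minimizer, $w=|x|^{-\alpha/q}$ and $g=f(U)/w$. By \eqref{eq:dual}, $g$ maximizes
\[
I[g]=\langle wg,\G_\gamma(wg)\rangle
\]
on the unit sphere of $L^{q'}(\R^n_+)$. The kernel is positive, so $I[|g|]>I[g]$ if $g$ changes sign. We may thus assume that $g\ge0$, and then $U=\mu\G_\gamma(wg)>0$.

As in \cite{FJW}, let $g^\sharp(\cdot,x_n)$ be the symmetric decreasing rearrangement of $g(\cdot,x_n)$ in $\R^{n-1}$. Then $I[g^\sharp]\le I[g]$ by maximality. Put $\psi=\G_\gamma(wg)$ and $\tilde\psi=\G_\gamma(wg^\sharp)$, both defined pointwise by the kernel. We claim that for $x_n>0$ and every set $D\subset\R^{n-1}$ of finite measure,
\begin{equation}\label{eq:BLL}
\int_D\psi(x',x_n)\ud x'\le\int_{D^*}\tilde\psi(x',x_n)\ud x',
\end{equation}
where $D^*$ is the centered ball with the same measure as $D$. To see this, expand $\G_\gamma$ by \eqref{eq:series}, and in each term fix the last coordinates of all the variables. Then $G(y,z)$ is a symmetric decreasing function of $y'-z'$, and $|y|^{-2\sigma}$ and $w(y)$ are symmetric decreasing functions of $y'$. By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, the integral of a product of nonnegative functions of linear combinations of the variables does not decrease when every factor is rearranged. This proves \eqref{eq:BLL}.

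Let $\alpha>0$. For $x_n,\tau,t>0$ consider the sets
\[
D=\{w(\cdot,x_n)>\tau\}\cap\{g(\cdot,x_n)>t\},\qquad\tilde D=\{w(\cdot,x_n)>\tau\}\cap\{g^\sharp(\cdot,x_n)>t\}.
\]
Since $D^*\subset\tilde D$, we have $\int_D\psi\le\int_{D^*}\tilde\psi\le\int_{\tilde D}\tilde\psi$. Integration in $(x_n,\tau,t)$ gives $I[g]\le I[g^\sharp]$, so equality holds almost everywhere. As $\tilde\psi>0$, it follows that $|D|=|\tilde D|$ for a.e.\ $(x_n,\tau,t)$. As $\tau$ varies, the sets $\{w(\cdot,x_n)>\tau\}$ run continuously through all centered balls. Choosing the one with the same measure as $\{g(\cdot,x_n)>t\}$, we see that the latter set is a centered ball for a.e.\ $(x_n,t)$. Hence $g=g^\sharp$.

Let $\alpha=0$, so that $w=1$ and $\gamma>0$. By the same rearrangement inequality, no term in the series for $I[g]$ decreases when $g$ is replaced by $g^\sharp$. So no term changes, and the term $m=1$ gives $A[\G g]=A[\G g^\sharp]$. The inequality also gives $\int_D(\G g)^2\le\int_{D^*}(\G g^\sharp)^2$ on each slice. Decompose $|x|^{-2\sigma}$ into its level sets. For a.e.\ $x_n$ and a.e.\ radius, the centered ball $B'\subset\R^{n-1}$ then satisfies
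\[
\int_{B'}(\G g)^2\ud x'=\int_{B'}(\G g^\sharp)^2\ud x'\ge\int_D(\G g)^2\ud x'\quad\text{whenever }|D|=|B'|.
\]
Thus $\G g$ is symmetric decreasing on almost every slice. Since $\G$ is injective and commutes with $O(n-1)$, $g$ is radial in $x'$.

In both cases $g=(wU)^{q-1}$ is radial in $x'$, and so is $U$.
\end{proof}

We turn to decay. Write $x=e^t\omega$, and identify $u$ with the function $|x|^{n/2-\sigma}u$ on $\R\times\Sp$. Then $|\cdot|_\beta$ becomes the norm of $L^2(e^{2\beta t}\ud t\ud\omega)$, and $\K$ becomes convolution in $t$ with the operators $k(t)$ on $L^2(\Sp)$ whose kernels are
\[
k(t;\omega,\omega')=G(e^{t/2}\omega,e^{-t/2}\omega').
\]
By \eqref{eq:green}, this kernel is positive, even in $t$, and symmetric in $\omega,\omega'$. It is at most $C(t^2+|\omega-\omega'|^2)^{\sigma-n/2}$, and for $|t|\ge1$ it is comparable to $e^{-n|t|/2}(\omega_n\omega_n')^\sigma$. So $k(t)$ is compact for $t\neq0$, and Schur's test gives $\int e^{\beta|t|}\|k(t)\|\ud t<\infty$ for $\beta<n/2$. Therefore
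\[
K(z)=\int_\R e^{zt}k(t)\ud t=\int_\R\cosh(zt)k(t)\ud t,\qquad|\re z|<n/2,
\]
is an analytic family of compact operators.

For $0\le\beta<n/2$, the operator $K(\beta)$ is self-adjoint with a positive kernel. Hence $\|K(\beta)\|=1/\Lambda(\beta)$ is a simple eigenvalue with a positive eigenfunction. It is continuous and strictly increasing in $\beta$, and the lower bound on $k$ shows that it tends to infinity as $\beta\to n/2$. For real $\tau\ne0$, the kernel of $K(\beta+i\tau)$ is a.e.\ strictly smaller in modulus than that of $K(\beta)$. Since compact operators attain their norms,
\begin{equation}\label{eq:strict}
\|K(\beta+i\tau)\|<\|K(\beta)\|\qquad(\tau\ne0).
\end{equation}
By Plancherel's theorem, the norm of $\K$ with respect to $|\cdot|_\beta$ is $1/\Lambda(\beta)$. For $\beta=0$ this is the norm of $|x|^{-\sigma}\G|x|^{-\sigma}$ on $L^2$, so $\Lambda(0)=\gamma_0$.

Define $b\in(0,n/2]$ by $\Lambda(b)=\gamma$, with $b=n/2$ if $\gamma=0$. Then
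\[
\gamma<\gamma_*,\quad\gamma=\gamma_*,\quad\gamma>\gamma_*\qquad\text{correspond to}\qquad b>\tfrac12,\quad b=\tfrac12,\quad b<\tfrac12.
\]
If $\gamma>0$, let $\varphi$ be the positive eigenfunction of $K(b)$ with $\|\varphi\|_{L^2}=1$, and put
\[
\Psi(x)=|x|^{\sigma-n/2-b}\varphi(x/|x|)\,1_{\{|x|>1\}}.
\]

\begin{prop}\label{prop:linear}
Let $f$ be a source and $u=\G_\gamma f$.

\emph{(i)} If $0\le\beta<b$, then $\|u\|_\beta\le C\|f\|_{*,\beta}$.

\emph{(ii)} Let $\gamma>0$, and let $b'>b$ be sufficiently close to $b$. If $\|f\|_{*,b'}<\infty$, then
\[
|c(f)|+|u-c(f)\Psi|_{b'}+\sup_j2^{bj}e_j(u)\le C\big(\|f\|_{*,0}+\|f\|_{*,b'}\big).
\]
Here $c(f)$ is linear in $f$, does not depend on $b'$, and is positive if $0\le f\not\equiv0$.
\end{prop}

\begin{proof}
By \eqref{eq:block} and \eqref{eq:sources}, $\|\G f\|_\beta\le C\|f\|_{*,\beta}$ and $\|\K u\|_\beta\le C|u|_\beta$ for $0\le\beta<n/2$. If $\beta<b$, then $\gamma<\Lambda(\beta)$, and \eqref{eq:series} gives $|u|_\beta\le C|\G f|_\beta$. Now (i) follows from $u=\G f+\gamma\K u$.

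For (ii) we use the Mellin transform, as in Kondrat'ev's theory \cite{Ko}. Let $v$ and $v_0$ be the functions on the cylinder that correspond to $u$ and $\G f$, and let $\tilde v(z)=\int e^{zt}v(t,\cdot)\ud t$. On the imaginary axis,
\[
\tilde v=(1-\gamma K)^{-1}\tilde v_0.
\]
The inverse is meromorphic by the analytic Fredholm theorem. By the Riemann--Lebesgue lemma it is bounded for large $|\im z|$, uniformly on closed substrips. By \eqref{eq:strict}, its only pole in $0\le\re z\le b$ is $z=b$. So this is also its only pole in $0\le\re z\le b'$, if $b'\in(b,n/2)$ is close to $b$. The simple eigenvalue of $K(z)$ that equals $1/\gamma$ at $z=b$ has there the derivative
\[
\ell=\int_\R t\sinh(bt)\langle\varphi,k(t)\varphi\rangle\ud t>0.
\]
Consequently,
\[
(1-\gamma K(z))^{-1}-\frac{\langle\varphi,\cdot\rangle\varphi}{\gamma\ell\,(b-z)}
\]
is bounded and analytic in this strip.

Set $c(f)=\langle\varphi,\tilde v_0(b)\rangle/(\gamma\ell)$, which has the stated properties. The function $\tilde v_0$ is analytic in the open strip, with $L^2$ norms on vertical lines at most $C(|\G f|_0+|\G f|_{b'})$. Hence $c(f)$ obeys the same bound, and $\tilde v(z)-c(f)\varphi/(b-z)$ extends analytically to the strip with the same $L^2$ bound. As $\varphi/(b-z)$ is the transform of $\Psi$, the Paley--Wiener theorem gives the estimate for $|u-c(f)\Psi|_{b'}$.

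Together with (i) for $\beta=0$, this shows that
\[
d_k(f)+A[1_{\Sigma_k}u]^{1/2}\le C2^{-bk}\big(\|f\|_{*,0}+\|f\|_{*,b'}\big)\quad\text{for all }k\in\Z.
\]
The bound for $e_j(u)$ follows from $u=\G f+\gamma\K u$, \eqref{eq:block}, \eqref{eq:sources} and $b<n/2$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $U$ be a positive minimizer for $\mu$. Then $\|U\|_\beta<\infty$ for $0\le\beta<b$. If $\gamma>0$, then $e_j(U)\le C2^{-bj}$, and $|U-c_U\Psi|_{b'}<\infty$ for some $b'>b$, where $c_U=\mu\,c(f(U))>0$.
\end{prop}

\begin{proof}
Fix $0\le\beta<b$. For $\rho>0$ let
\[
\mathcal Mu=\mu\G_\gamma\big(1_{\{|x|>\rho\}}|x|^{-\alpha}U^{q-2}u\big),\qquad U^0=\mu\G_\gamma\big(1_{B_\rho}f(U)\big).
\]
By Proposition \ref{prop:linear}(i) and \eqref{eq:sources}, $\|U^0\|_\beta<\infty$. Moreover, if $\rho$ is large, then $\mathcal M$ has norm at most $1/2$ with respect to both $\|\cdot\|_0$ and $\|\cdot\|_\beta$. From $U=U^0+\mathcal MU$ we get $U=\sum_m\mathcal M^mU^0$, and so $\|U\|_\beta<\infty$.

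By \eqref{eq:weights} and \eqref{eq:sources}, $d_j(f(U))\le C2^{-(q-1)\beta j}$. Since $q>2$, we can choose $\beta<b$ with $(q-1)\beta>b$, and then Proposition \ref{prop:linear}(ii) applies.
\end{proof}

\section{Sharp constants in domains}\label{sec:constants}

If $\Phi=\id+X$ is a diffeomorphism near the support of $u$, with Jacobian $J>0$, we put
\[
T_Xu=\big(J^{-\frac{n-2\sigma}{2n}}u\big)\circ\Phi^{-1}.
\]
A vector field is called \emph{quadratic} if its components are homogeneous polynomials of degree two. An example is the conformal field
\[
Z(x)=|x|^2\en-2x_nx.
\]

\begin{prop}\label{prop:expansion}
For every quadratic vector field $P$ there are $\delta\in(0,1)$ and $C>0$ with the following property. If $R\in2^\Z$ and $|\va|R\le\delta$, then $T_{\va P}$ is an isomorphism from $\D(B_R^+)$ onto $\D((\id+\va P)(B_R^+))$, and for $u,v\in\D(B_R^+)$,
\[
\Big|\|T_{\va P}u\|^2-\|u\|^2-\va\E_P(u,u)\Big|\le C\va^2\|u\|_1^2,\qquad|\E_P(u,v)|\le C\|u\|_{1/2}\|v\|_{1/2}.
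\]
Here $\E_P$ is a symmetric bilinear form that depends linearly on $P$, and $\E_Z=0$.
\end{prop}

The proof is in Appendix \ref{sec:app}. The other terms in $F$ are easier to expand. A change of variables gives
\[
A[T_{\va P}u]=\int\varrho^{2\sigma}\frac{u^2}{|x|^{2\sigma}}\ud x,\qquad N[T_{\va P}u]^q=\int\varrho^{\alpha}\frac{|u|^q}{|x|^\alpha}\ud x,
\]
where
\[
\varrho=\frac{J^{1/n}|x|}{|x+\va P|}=1+\va V_P+O(\va^2|x|^2),\qquad V_P=\frac{\operatorname{div}P}n-\frac{P\cdot x}{|x|^2}=O(|x|).
\]
For $u\in\D(B_R^+)$ we have $e_j(u)=0$ when $2^j>R$, so $\|u\|_1^2\le R\|u\|_{1/2}^2\le CR^2\|u\|^2$. Hence
\begin{equation}\label{eq:rough}
T_{\va P}\text{ changes each of }\|u\|,\ A[u],\ N[u]\text{ by a factor }1+O(|\va|R).
\end{equation}
If $N[u]=1$, then $\int|x|^{2\beta-\alpha}|u|^q\le N[|x|^\beta u]^2\le C\|u\|_\beta^2$ and $(\int|x|^{1-\alpha}|u|^q)^2\le\int|x|^{2-\alpha}|u|^q$. We obtain
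\begin{equation}\label{eq:F}
F[T_{\va P}u]=F[u]+\va L_P[u]+O(\va^2\|u\|_1^2),
\end{equation}
where
\[
L_P[u]=\E_P(u,u)-2\int V_P\left(\sigma\gamma\frac{u^2}{|x|^{2\sigma}}+\frac{\alpha\mu}q\frac{|u|^q}{|x|^\alpha}\right)\ud x.
\]
For $u,v\in\D(B_R^+)$ with $N[u]=N[v]=1$, H\"older's inequality and \eqref{eq:weights} give
\begin{equation}\label{eq:L}
|L_P[u]|\le C\|u\|_{1/2}^2,\qquad|L_P[u]-L_P[v]|\le C\big(\|u\|_{1/2}+\|v\|_{1/2}\big)\|u-v\|_{1/2}.
\end{equation}

Let $U$ be a positive minimizer for $\mu$, and set
\[
m(R)=\begin{cases}1&\text{if }b>1/2,\\ \log R&\text{if }b=1/2,\\ R^{1-2b}&\text{if }b<1/2.\end{cases}
\]
Suppose that $b\ge1/2$. Take $a=1/2$ if $b=1/2$, and $a\in(1/2,\min\{b,1\})$ otherwise. Proposition \ref{prop:decay} gives $e_j(U)\le C2^{-aj}$. So by \eqref{eq:square} and \eqref{eq:cutoff}, as $R\to\infty$ in $2^\Z$,
\begin{equation}\label{eq:errors}
F[U_R]+\|U-U_R\|^2+R^{-2}\|U_R\|_1^2\le CR^{-2a}=o\big(m(R)/R\big).
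\end{equation}

\begin{prop}\label{prop:sign}
Let $b\ge1/2$, and let $U$ be a positive minimizer for $\mu$. There is $\Gamma>0$, given by \eqref{eq:Gamma} if $b>1/2$, such that for every quadratic form $Q$ on $\R^{n-1}$,
\[
L_{Q(x')\en}[U_R]=\left(\frac{\Delta Q}{n-1}\,\Gamma+o(1)\right)m(R)\qquad\text{as }R\to\infty.
\]
\end{prop}

\begin{proof}
By \eqref{eq:F}, $L_P[U_R]$ is the derivative of $F[T_{\va P}U_R]$ at $\va=0$. So by Theorem \ref{thm:symmetry}, the linear functional $Q\mapsto L_{Q\en}[U_R]$ is invariant under $O(n-1)$. Averaging over this group gives
\[
L_{Q\en}[U_R]=\frac{\Delta Q}{2(n-1)}\,L_{|x'|^2\en}[U_R].
\]
Write
\[
|x'|^2\en=Z+P,\qquad P=2x_nx-x_n^2\en.
\]
The last component of $x+\va P(x)$ is $x_n(1+\va x_n)$. Hence $T_{\va P}U_R\in\D(\R^n_+)$, and $F[T_{\va P}U_R]\ge0$, for both $\va=\delta/R$ and $\va=-\delta/R$. By \eqref{eq:F} and \eqref{eq:errors}, this implies $L_P[U_R]=o(m(R))$.

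Next, $\operatorname{div}Z=-2nx_n$ and $Z\cdot x=-x_n|x|^2$, so $V_Z=-x_n$. Since $\E_Z=0$,
\[
\frac12L_Z[U_R]=\int_{\R^n_+}x_n\left(\sigma\gamma\frac{U_R^2}{|x|^{2\sigma}}+\frac{\alpha\mu}q\frac{U_R^q}{|x|^\alpha}\right)\ud x.
\]
If $b>1/2$, then $\|U\|_{1/2}<\infty$, and this integral converges to \eqref{eq:Gamma} by dominated convergence. The limit is positive because $\alpha$ and $\gamma$ do not both vanish.

If $b=1/2$, then $\gamma=\gamma_*>0$. The second term is bounded by $C\sum_j2^je_j(U)^q<\infty$. Also $|U-c_U\Psi|_\beta$ is finite for $\beta=0$ and $\beta=b'$, hence for $\beta=1/2$. As $x_n|x|^{-2\sigma}\Psi^2=|x|^{-n}\omega_n\varphi(\omega)^2$ for $|x|>1$, the first term is $(\Gamma+o(1))\log R$ with
\[
\Gamma=\sigma\gamma\,c_U^2\int_{\Sp}\omega_n\varphi(\omega)^2\ud\omega>0.\qedhere
\]
\end{proof}

For $\tau>0$ let
\[
P_\pm(x)=\frac12\sum_{i=1}^{n-1}(\kappa_i\pm\tau)x_i^2\,\en.
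\]
By \eqref{eq:graph}, for all sufficiently small $r\in2^\Z$,
\begin{equation}\label{eq:sandwich}
(\id+P_+)(B_r^+)\subset\Omega,\qquad\Omega\cap B_{r/2}\subset(\id+P_-)(B_r^+).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose $\tau$ with $H(0)+\tau<0$, and fix a small $r$. Let $U$ be a positive minimizer for $\mu$, and let $\va=r/R$. By \eqref{eq:sandwich}, a dilation of $T_{\va P_+}U_R$ belongs to $\D(\Omega)$. Since $b\ge1/2$, we obtain from \eqref{eq:F}, \eqref{eq:errors} and Proposition \ref{prop:sign} that
\[
F[T_{\va P_+}U_R]=\frac{r\,m(R)}R\Big((H(0)+\tau)\Gamma+o(1)\Big)<0
\]
for large $R$. Hence $\mu_\gamma(\Omega)<\mu$.

To deduce that the infimum is achieved, we first show that if $v_i\rightharpoonup0$ in $\D(\Omega)$, then
\begin{equation}\label{eq:null}
F[v_i]\ge-o(1),\qquad\gamma_0A[v_i]\le\|v_i\|^2+o(1).
\end{equation}
We have $\big||\xi|^\sigma-|\xi_1|^\sigma\big|\le C(1+|\xi-\xi_1|)^\sigma(1+|\xi_1|)^{(\sigma-1)_+}$. So for $\zeta\in C_c^\infty(\R^n)$, Young's inequality and Rellich's theorem give
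\[
\|(-\Delta)^{\sigma/2}(\zeta v_i)-\zeta(-\Delta)^{\sigma/2}v_i\|_{L^2}\le C\|v_i\|_{H^{(\sigma-1)_+}}\to0.
\]
Take $\zeta_1\in C_c^\infty(B_{r/2})$ and $\zeta_2\in C_c^\infty(\R^n\setminus\{0\})$ such that $\zeta_1^2+\zeta_2^2\le1$, with equality on $\Omega$. Then
\begin{gather*}
\|\zeta_1v_i\|^2+\|\zeta_2v_i\|^2\le\|v_i\|^2+o(1),\\
A[v_i]=A[\zeta_1v_i]+o(1),\qquad N[v_i]^2\le N[\zeta_1v_i]^2+N[\zeta_2v_i]^2.
\end{gather*}
Moreover, $\mu N[\zeta_2v_i]^2\le\|\zeta_2v_i\|^2+o(1)$. This follows from Rellich's theorem if $\alpha>0$, and from $\mu<S$ if $\alpha=0$. By \eqref{eq:sandwich}, $\zeta_1v_i$ is the image under $T_{P_-}$ of a function in $\D(B_r^+)$. So \eqref{eq:rough} gives
\[
F[\zeta_1v_i]\ge-Cr\|\zeta_1v_i\|^2,\qquad\gamma_0A[\zeta_1v_i]\le(1+Cr)\|\zeta_1v_i\|^2,
\]
with $C$ independent of $r$. Letting $i\to\infty$ and then $r\to0$ proves \eqref{eq:null}.

Let $u_i$ be a minimizing sequence for $\mu':=\mu_\gamma(\Omega)$. If $\|u_i\|\to\infty$ along a subsequence, then $v_i=u_i/\|u_i\|$ tends weakly to zero and $\limsup E[v_i]\le0$. This contradicts \eqref{eq:null}, as $\gamma<\gamma_0$. So $\mu'$ is finite, and we may assume that $u_i\rightharpoonup u$. With $t=N[u]^q$, the Br\'ezis--Lieb lemma and \eqref{eq:null} give
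\[
\mu'\ge E[u]+\mu(1-t)^{2/q}\ge\mu't^{2/q}+\mu(1-t)^{2/q}.
\]
Since $\mu>\max\{\mu',0\}$, the right side exceeds $\mu'$ unless $t=1$. Hence $t=1$, and $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
By \eqref{eq:upper}, it suffices to show that $F>0$ on $\D(\Omega\cap B_{r/2})\setminus\{0\}$ for some $r>0$. Fix $\tau>0$, with $\tau<H(0)$ if $H(0)>0$. If the claim fails, then by \eqref{eq:sandwich} there are dyadic $r_i\to0$ and $u_i\in\D(B_{r_i}^+)$ with $N[u_i]=1$ and $F[T_{P_-}u_i]\le0$. By \eqref{eq:rough},
\[
F[u_i]\le Cr_i\|u_i\|^2\le Cr_i(F[u_i]+\mu),
\]
so $u_i$ is a minimizing sequence for $\mu$. We apply Proposition \ref{prop:compact} and Theorem \ref{thm:symmetry}. After passing to a subsequence, dilating and changing signs, $u_i$ converges to a positive minimizer $U$, and
\[
u_i\in\D(B_{R_i}^+),\qquad F[T_{\va_iP_-}u_i]\le0,\qquad\va_iR_i=r_i,\qquad R_i\in2^\Z.
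\]
Since $U>0$, we have $R_i\to\infty$. Now \eqref{eq:F} reads
\begin{equation}\label{eq:contra}
F[u_i]+\va_iL_{P_-}[u_i]\le C\va_ir_i\|u_i\|_{1/2}^2.
\end{equation}
Write
\[
u_i=v_i+z_i,\qquad v_i=\mu\G_\gamma f(u_i).
\]
By \eqref{eq:square}, \eqref{eq:L} and \eqref{eq:contra},
\begin{equation}\label{eq:z}
\|z_i\|^2\le CF[u_i]\le C\frac{r_i}{R_i}\|u_i\|_{1/2}^2.
\end{equation}
Thus $u_i$ nearly solves the half-space equation. We use this to compare it with $U$ in weighted norms.

Fix $\beta<\min\{b,1/2\}$ with $(q-1)\beta>\min\{b,1/2\}$. Since $e_j(u_i)=0$ for $2^j>R_i$, the norm $\|u_i\|_\beta$ is finite and $\|u_i\|_{1/2}\le R_i^{1/2-\beta}\|u_i\|_\beta$. Hence
\[
\|u_i\|_\beta\le\|v_i\|_\beta+CR_i^\beta\|z_i\|\le\|v_i\|_\beta+Cr_i^{1/2}\|u_i\|_\beta.
\]
By Proposition \ref{prop:linear}(i) and \eqref{eq:sources}, for any $j_0$,
\[
\|v_i\|_\beta\le C2^{\beta j_0}+C\sup_{j\ge j_0}\nu_j(u_i)^{q-2}\,\|u_i\|_\beta.
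\]
As $N[u_i-U]\to0$, the supremum is small when $j_0$ and $i$ are large. We conclude that $\|u_i\|_\beta\le C$, and therefore $d_j(f(u_i))\le C2^{-(q-1)\beta j}$. The same bound holds for $f(U)$, and $\|f(u_i)-f(U)\|_{*,0}\to0$. Thus
\begin{equation}\label{eq:fconv}
\|f(u_i)-f(U)\|_{*,b'}\to0\qquad\text{for }0\le b'<(q-1)\beta.
\end{equation}

We apply Proposition \ref{prop:linear} to $v_i-U=\mu\G_\gamma(f(u_i)-f(U))$. It gives $\|v_i-U\|\to0$ in all cases, $\|v_i-U\|_{1/2}\to0$ if $b>1/2$, and $\sup_j2^{bj}e_j(v_i-U)\to0$ if $b\le1/2$. Put $[u]_i^2=\sum_{2^j\le R_i}2^je_j(u)^2$, so that $[u_i]_i=\|u_i\|_{1/2}$. Using also Proposition \ref{prop:decay} and \eqref{eq:z}, we have
\[
[U]_i^2\le Cm(R_i),\qquad[v_i-U]_i^2=o(m(R_i)),\qquad[z_i]_i^2\le CR_i\|z_i\|^2\le Cr_i[u_i]_i^2.
\]
It follows that
\begin{equation}\label{eq:close}
\|u_i\|_{1/2}^2\le Cm(R_i),\qquad[u_i-U]_i^2=o(m(R_i)),\qquad\|z_i\|^2\le Cr_i\frac{m(R_i)}{R_i}.
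\end{equation}

Suppose first that $\gamma\le\gamma_*$, so that $b\ge1/2$ and $H(0)>\tau$. By \eqref{eq:errors},
\[
[U-U_{R_i}]_i^2\le CR_i\|U-U_{R_i}\|^2=o(m(R_i)),
\]
and so $\|u_i-U_{R_i}\|_{1/2}^2=o(m(R_i))$. Then \eqref{eq:L} and Proposition \ref{prop:sign} give
\[
L_{P_-}[u_i]=\big((H(0)-\tau)\Gamma+o(1)\big)m(R_i).
\]
But $F[u_i]\ge0$, so \eqref{eq:contra} and \eqref{eq:close} give $L_{P_-}[u_i]\le Cr_im(R_i)$. This is a contradiction.

Suppose now that $\gamma>\gamma_*$, so that $b<1/2$. By \eqref{eq:fconv} and Proposition \ref{prop:linear}(ii), there are $b'>b$ and $c_i\to c_U>0$ with $|v_i-c_i\Psi|_{b'}\le C$. Outside $B_{R_i}$ we have $z_i=-v_i$. Therefore
\[
C\|z_i\|\ge A[1_{\{|x|>R_i\}}v_i]^{1/2}\ge\frac{c_i}{\sqrt{2b}}R_i^{-b}-CR_i^{-b'}.
\]
On the other hand, \eqref{eq:close} says that $\|z_i\|\le Cr_i^{1/2}R_i^{-b}$. Since $r_i\to0$ and $R_i\to\infty$, this is again a contradiction.
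\end{proof}

\appendix

\section{Proofs of Lemma \ref{lem:dyadic} and Proposition \ref{prop:expansion}}\label{sec:app}

Let $\theta=n/2+\sigma$, and note that $\theta>1$. If $u$ and $v$ have disjoint compact supports, then
\begin{equation}\label{eq:far}
\E(u,v)=c'\iint\frac{u(x)v(y)}{|x-y|^{2\theta}}\ud x\ud y,
\end{equation}
where the real constant $c'=c'(n,\sigma)$ vanishes for integer $\sigma$. If $v$ is supported in $\Sigma_k$, then $A[v]\le C\|v\|^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:L1}
\|v\|_{L^1}\le C2^{k\theta}\|v\|.
\end{equation}
We will also use that $|y|\le|x|/2$ whenever $x\in\Sigma_j$, $y\in\Sigma_k$ and $j\ge k+3$.

\begin{proof}[Proof of Lemma \ref{lem:dyadic}]
Let $g(x,y)$ be smooth on $\{|x|\ne|y|\}$ and homogeneous of degree $-d$. For $j\ge k+3$,
\[
\chi_j(x)g(x,y)\chi_k(y)=2^{-jd}g_{jk}(2^{-j}x,2^{-k}y),\qquad g_{jk}(x,y)=\chi_0(x)g(x,2^{k-j}y)\chi_0(y),
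\]
and the $g_{jk}$ form a bounded set in $C_c^\infty(\R^{2n})$. The function $(x_n)_+^\sigma$ belongs to $H^\sigma_{\mathrm{loc}}(\R^n)$, because the Fourier transform of a cut-off of $t_+^\sigma$ is $O(|\xi|^{-\sigma-1})$. Expanding $g_{jk}$ in a Fourier series, we see that $g_{jk}$ and $(x_n)_+^\sigma(y_n)_+^\sigma g_{jk}$ are the kernels of uniformly bounded operators from $\dot H^{-\sigma}$ to $\dot H^\sigma$.

We apply this to $g=|x-y|^{2\sigma-n}$, and to the integral in \eqref{eq:green}, for which $d=n$. That integral is smooth on $\{|x|\ne|y|\}$ because, with $\bar y=(y',-y_n)$,
\[
|x-y|^2+4\tau x_ny_n=(1-\tau)|x-y|^2+\tau|x-\bar y|^2\ge(|x|-|y|)^2.
\]
Since $\|\phi(2^{-j}\cdot)\|=2^{j(n/2-\sigma)}\|\phi\|$, we obtain
\begin{align*}
\|\chi_j(-\Delta)^{-\sigma}(\chi_kf)\|&\le C2^{-(n/2-\sigma)|j-k|}\|f\|_{\dot H^{-\sigma}},\\
\|\chi_j\G(\chi_kf)\|&\le C2^{-n|j-k|/2}\|f\|_{\dot H^{-\sigma}}.
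\end{align*}
These bounds hold for $k\ge j+3$ by symmetry, and trivially for $|j-k|\le2$. Writing $f=\sum_k(\chi_{k-1}+\chi_k+\chi_{k+1})\chi_kf$, we get \eqref{eq:block} from the second bound.

The first bound gives $\|\sum_j\chi_jf_j\|_{\dot H^{-\sigma}}^2\le C\sum_j\|f_j\|_{\dot H^{-\sigma}}^2$. By duality, $\|u\|_0\le C\|u\|$. Conversely, \eqref{eq:far} and \eqref{eq:L1} give $|\E(\chi_ju,\chi_ku)|\le C2^{-\theta|j-k|}e_j(u)e_k(u)$. Hence $\sum_j\chi_ju$ converges to $u$ in norm, and $\|u\|\le C\|u\|_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Dilation by $R$ replaces $\va$ by $\va R$ and $\|u\|_\beta$ by $R^{-\beta}\|u\|_\beta$. So we may assume that $R=1$, and by density that $u,v\in C_c^\infty(B_1^+)$.

Fix an integer $M>2n+2\sigma$. We consider, more generally, a smooth field $X$ on $\overline B_4$ with $X(0)=0$, $\nabla X(0)=0$ and small norm $[X]:=\|X\|_{C^{M+1}(\overline B_4)}$. Let $u_j=\chi_ju$ and $v_k=\chi_kv$. Only finitely many of these functions are nonzero, and they have $j,k\le0$. We claim that
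\begin{equation}\label{eq:blocks}
\begin{gathered}
\E(T_Xu_j,T_Xv_k)=\E(u_j,v_k)+I^1_{jk}+I^2_{jk},\\
|I^m_{jk}|\le C\big(2^{\max\{j,k\}}[X]\big)^m2^{-\theta|j-k|}e_j(u)e_k(v)\qquad(m=1,2),
\end{gathered}
\end{equation}
where $I^1_{jk}$ is linear in $X$. We may assume that $j\ge k$. Dilation by $2^j$ replaces $X$ by $2^{-j}X(2^j\cdot)$, whose norm is at most $C2^j[X]$. So it is enough to prove \eqref{eq:blocks} for $j=0$, for arbitrary $u_0,v_k\in C_c^\infty(B_2)$ supported in $\Sigma_0$ and $\Sigma_k$. With $\Phi=\id+X$ we have
\[
\Phi(x)-\Phi(y)=B(x,y)(x-y),\qquad B(x,y)=\mathrm{Id}+\int_0^1\nabla X(tx+(1-t)y)\ud t.
\]

If $k\le-3$, then \eqref{eq:far} gives
\[
\E(T_Xu_0,T_Xv_k)=c'\iint\frac{(J(x)J(y))^{\theta/n}}{|B(x,y)(x-y)|^{2\theta}}\,u_0(x)v_k(y)\ud x\ud y.
\]
Here $|x-y|\ge1/4$, and \eqref{eq:blocks} follows from Taylor's formula and \eqref{eq:L1}.

If $-2\le k\le0$, we use the change of the frequency variable known as the Kuranishi trick. The Fourier transform of $T_Xu_0$ is $\int e^{-i\xi\cdot\Phi(x)}J(x)^{\theta/n}u_0(x)\ud x$. Substituting $\zeta=B(x,y)^T\xi$, we find that $\E(T_Xu_0,T_Xv_k)=\mathcal I[a]$, where
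\begin{gather*}
\mathcal I[a]=(2\pi)^{-n}\int\left(\iint e^{-i\zeta\cdot(x-y)}a(x,y,\zeta)u_0(x)v_k(y)\ud x\ud y\right)\ud\zeta,\\
a(x,y,\zeta)=\frac{(J(x)J(y))^{\theta/n}}{\det B(x,y)}\,\big|(B(x,y)^T)^{-1}\zeta\big|^{2\sigma}.
\end{gather*}
To justify the substitution, insert a factor $e^{-s|\xi|^2}$ and let $s\to0$. Every $(x,y)$-derivative of the regularized amplitude is $O(|\zeta|^{2\sigma})$ uniformly in $s$, so the inner integral decays rapidly in $\zeta$, uniformly in $s$.

For a general amplitude let $\mathcal N(a)=\sup_{\zeta\ne0}|\zeta|^{-2\sigma}\|a(\cdot,\cdot,\zeta)\|_{C^M(B_3\times B_3)}$. Multiply $a$ by a fixed function in $C_c^\infty(B_3\times B_3)$ that equals one on $B_2\times B_2$. The Fourier transform of the product in $(x,y)$, evaluated at $(p,p')$, is at most $C\mathcal N(a)|\zeta|^{2\sigma}(1+|p|+|p'|)^{-M}$ in modulus. Moreover,
\[
\int|\zeta|^{2\sigma}|\hat u_0(\zeta-p)|\,|\hat v_k(-\zeta-p')|\ud\zeta\le C(1+|p|)^\sigma(1+|p'|)^\sigma\|u_0\|_{H^\sigma}\|v_k\|_{H^\sigma},
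\]
and the $H^\sigma$ norm is equivalent to $\|\cdot\|$ on $C_c^\infty(B_2)$. Since $M>2n+2\sigma$, integration in $(p,p')$ gives
\[
|\mathcal I[a]|\le C\mathcal N(a)\|u_0\|\|v_k\|.
\]
Our amplitude is $|\zeta|^{2\sigma}$ times a smooth function of $\nabla X(x)$, $\nabla X(y)$, $B(x,y)$ and $\zeta/|\zeta|$. By Taylor's formula, $a=|\zeta|^{2\sigma}+a_1+a_2$, where $a_1$ is linear in $X$ and $\mathcal N(a_m)\le C[X]^m$. This proves \eqref{eq:blocks}.

Now $2^{m\max\{j,k\}}=2^{mj/2}2^{mk/2}2^{m|j-k|/2}$, and $m/2\le1<\theta$. So Young's inequality gives
\[
\sum_{j,k}|I^m_{jk}|\le C[X]^m\|u\|_{m/2}\|v\|_{m/2}\qquad(m=1,2).
\]
Set $\E_X(u,v)=\sum_{j,k}I^1_{jk}$. This is the derivative of $\E(T_{tX}u,T_{tX}v)$ at $t=0$, so it is symmetric. Taking $X=\va P$ gives the two estimates in the proposition. They show that $\|T_{\va P}u\|$ and $\|u\|$ are comparable for small $\delta$. As $T_{\va P}$ is a bijection between the corresponding spaces $C_c^\infty$, it extends to the stated isomorphism.

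Finally, consider the M\"obius maps
\[
\Phi_t(x)=\frac{x+t|x|^2\en}{1+2tx_n+t^2|x|^2},
\]
which are the translations by $t\en$ conjugated by the inversion. The Kelvin transform $u\mapsto|x|^{2\sigma-n}u(x/|x|^2)$ is an isometry of $\dot H^\sigma(\R^n)$; this is the dual form of the conformal invariance of the Riesz energy \cite{Li}. Hence $\|T_{X_t}u\|=\|u\|$ for $X_t=\Phi_t-\id$. Since $X_t(0)=0$, $\nabla X_t(0)=0$ and $[X_t-tZ]=O(t^2)$, we obtain $t\E_Z(u,u)=O(t^2)$. Therefore $\E_Z=0$.
\end{proof}

\end{document}
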